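\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Question}[equation]{Question}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathscr{D}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\Rng}{Rng}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On a question of Belishev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal Laplacian of a compact Riemannian manifold with boundary is a simple symmetric operator with infinite deficiency indices. Belishev asked how much of the manifold can be recovered from the unitary equivalence class of this operator or, equivalently, from its Livsic characteristic function. He showed that a generic manifold can be recovered completely.

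In this paper we answer the question for all surfaces. Two compact surfaces with boundary have unitarily equivalent minimal Laplacians if and only if they come from Sunada's construction. It follows that every surface is determined up to finitely many possibilities, and that discs, annuli and M\"obius bands, with arbitrary metrics, are determined uniquely. In higher dimensions we prove the same converse to Sunada's theorem for manifolds which have no equidistant partition with an infinite leaf, and we show that this hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, a \emph{manifold} is a compact, connected, smooth Riemannian manifold $M$ of dimension $n \geqslant 2$ with non-empty boundary, and a \emph{surface} is a manifold of dimension two. Orientability is not assumed. We write $\Delta$ for the Laplace--Beltrami operator, $\partial_\nu$ for the outward normal derivative, $d$ for the distance in $M$, and
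$$r(x) := d(x, \partial M).$$
The \emph{minimal Laplacian} of $M$ is the operator in $L^2(M)$ given by
\begin{equation}\label{minimal}
T_M u := -\Delta u, \qquad \D(T_M) := \{u \in H^2(M) : u = \partial_\nu u = 0 \text{ on } \partial M\}.
\end{equation}
It is the closure of $-\Delta$ on the smooth functions which vanish near $\partial M$. It is positive definite and symmetric, with deficiency indices $(\infty, \infty)$, and its Friedrichs extension is the Dirichlet Laplacian $L_M$. For two manifolds $M_1, M_2$ we abbreviate these operators to $T_j$ and $L_j$. We write $T_1 \cong T_2$ if there is a unitary $U$ with $U \D(T_1) = \D(T_2)$ and $U T_1 = T_2 U$.

Our subject is the following question from \cite{Belishev}.

\begin{Question}[Belishev]\label{Q}
To what extent does the unitary equivalence class of $T_M$ determine $M$?
\end{Question}

The question can be read in three ways. First, by Livsic's theorem \cite{Livsic} (see \cite{AMR} for infinite deficiency indices), it asks what the characteristic function of $T_M$ says about $M$. Second, it is Kac's problem of hearing the shape of a drum, with the spectrum supplemented by the position of the harmonic functions relative to the eigenfunctions \cite{BV}. Third, it is a form of Gel'fand's inverse problem. The Dirichlet-to-Neumann maps at all frequencies determine $M$ \cite{BK, KKL}, but the proof uses the points of $\partial M$ at which the measurements are made. In Question \ref{Q} the boundary is unknown, and the measurements are given only up to a linear change of variables.

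Let us recall what is known. Start with the collars $\{r < t\}$, and form new open sets by taking unions, intersections, complements and metric neighborhoods. Belishev calls $M$ \emph{simple} if the sets obtained in this way form a base of its topology.

\begin{Theorem}[Belishev \cite{Belishev}]\label{intro-Belishev}
If $M_1$ and $M_2$ are simple and $T_1 \cong T_2$, then $M_1$ and $M_2$ are isometric.
\end{Theorem}

Here is the idea of the proof. By Tataru's uniqueness theorem, the waves sent in from $\partial M$ during time $t$ span $L^2(\{r < t\})$, and the waves sent from an open set span the $L^2$ space of its $t$-neighborhood. Both statements can be phrased in terms of $T_M$ alone. So $T_M$ determines a lattice of subspaces, and the points of a simple manifold are recovered as atoms of this lattice. The method is developed further in \cite{BS, BV}. Simplicity is generic, but it fails whenever $M$ has a symmetry or is a non-trivial Riemannian covering. The lattice then sees only a quotient of $M$; for a ball it sees a segment.

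We treat the manifolds which this leaves out. There is an obstruction to uniqueness, namely Sunada's construction of isospectral manifolds \cite{Sunada}, and we show that for surfaces it is the only one. Specifically, we (i) prove that two surfaces have unitarily equivalent minimal Laplacians exactly when they form a Sunada pair (Theorem \ref{T-surfaces}); (ii) prove in every dimension that, unless the manifold has an equidistant partition with an infinite leaf, each unitary equivalence is a transplantation (Theorem \ref{T-rigid}); (iii) deduce that in both cases there are only finitely many possibilities for the manifold, and only one if its fundamental group is cyclic (Corollary \ref{C-finite}); (iv) show that for $n \geqslant 3$ Question \ref{Q} contains the isospectral problem for closed manifolds of dimension $n-1$ (Proposition \ref{P-cylinder}). Thus the answer is complete in dimension two. In higher dimensions we do not classify the manifolds excluded in (ii), and (iv) shows what such a classification would have to include.

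Some of the ingredients are known. That Sunada pairs have equivalent minimal Laplacians is a direct consequence of B\'erard's transplantation \cite{Berard}; see \cite{GHW} for the corresponding statement about Dirichlet-to-Neumann maps. The use of waves in Lemmas \ref{L-waves} and \ref{L-leaves} is Belishev's. Proposition \ref{P-germs} is a version, for manifolds with boundary, of a theorem of Lange \cite{Lange}, and we follow his induction on the dimension. A correspondence between algebras of functions and equidistant partitions appears, for spheres, in \cite{MR}. Finally, Pesce \cite{Pesce} proved a converse to Sunada's theorem of a different kind, for generic metrics on manifolds which are assumed to have a common finite cover. Here the cover and the group have to be constructed from the operator.

\section{A model for the minimal Laplacian}

\subsection{The model}
For $z \in \C \setminus \R$ and $\varphi \in C^\infty(\partial M)$, let $P(z)\varphi$ be the solution of $-\Delta u = zu$ with boundary values $\varphi$, and let
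$$\Lambda(z)\varphi := \partial_\nu P(z) \varphi$$
be the Dirichlet-to-Neumann map. Write $T = T_M$ and $L = L_M$. Green's formula gives
$$\langle (L - \ov z I) w, P(z)\varphi \rangle = -\langle \partial_\nu w, \varphi\rangle, \qquad w \in \D(L),$$
and therefore
\begin{equation}\label{deficiency}
\{P(z)\varphi : \varphi \in C^\infty(\partial M)\}^\perp = \Rng(T - \ov z I).
\end{equation}
The vectors $P(z)\varphi$, for all $z$ and $\varphi$, span a dense subspace of $L^2(M)$. Indeed, if $f$ is orthogonal to them all, then $\partial_\nu (L - zI)^{-1} f = 0$ for all non-real $z$. Taking residues, we see that each spectral component of $f$ is an eigenfunction with zero Cauchy data, and so vanishes. In other words, $T$ is a simple symmetric operator.

Thus $f$ is determined by the function $z \mapsto \partial_\nu (L - zI)^{-1} f$, and $L^2(M)$ is modeled by a space of vector-valued analytic functions on $\C \setminus \R$. Another application of Green's formula gives the reproducing kernel of this space:
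\begin{equation}\label{kernel}
\langle P(\lambda)\varphi, P(z)\psi\rangle = \frac{\langle \Lambda(\lambda)\varphi, \psi\rangle - \langle \Lambda(\ov z)\varphi, \psi\rangle}{\ov z - \lambda}, \qquad \lambda \neq \ov z.
\end{equation}
The next proof is the reproducing kernel argument of \cite{AMR}, applied to this model.

\begin{Proposition}\label{P-kernel}
Suppose that $B: C^\infty(\partial M_1) \to C^\infty(\partial M_2)$ is a linear bijection with
\begin{equation}\label{DN}
\langle \Lambda_2(z) B\varphi, B\psi\rangle = \langle \Lambda_1(z)\varphi, \psi\rangle, \qquad \varphi, \psi \in C^\infty(\partial M_1), \quad z \in \C \setminus \R.
\end{equation}
Then $T_1 \cong T_2$.
\end{Proposition}

\begin{proof}
By \eqref{kernel}, and by continuity when $\lambda = \ov z$, the rule $U P_1(z)\varphi := P_2(z) B \varphi$ preserves inner products. So it extends to a unitary operator. The identity
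$$(L - \lambda I)^{-1} P(z)\varphi = \frac{P(z)\varphi - P(\lambda)\varphi}{z - \lambda}$$
shows that $U L_1 = L_2 U$. By \eqref{deficiency}, $U$ maps $\Rng(T_1 - iI)$ onto $\Rng(T_2 - iI)$. Applying $(L_j - iI)^{-1}$ gives $U\D(T_1) = \D(T_2)$.
\end{proof}

\subsection{Transplantation}
Let $G$ be a finite group of isometries of a manifold $\wt M$, and let $H_1, H_2$ be subgroups which act freely. The group $G$ itself may have fixed points. Suppose that the permutation representations of $G$ on $G/H_1$ and $G/H_2$ are equivalent. If $M_j$ is isometric to $\wt M/H_j$ for $j = 1, 2$, we call $M_1, M_2$ a \emph{Sunada pair}. Isometric manifolds form a trivial Sunada pair.

For any two subgroups, consider the projections
$$e_j := \frac{1}{|H_j|} \sum_{h \in H_j} h$$
in the group algebra $\C[G]$. By Frobenius reciprocity, the two permutation representations are equivalent exactly when $e_1$ and $e_2$ have equal ranks in every irreducible representation. This happens exactly when there is a $\theta \in \C[G]$ with
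\begin{equation}\label{theta}
\theta^* \theta = e_1, \qquad \theta \theta^* = e_2.
\end{equation}
The algebra $\C[G]$ acts on $L^2(\wt M)$, and $|H_j|^{-1/2}$ times the pullback identifies $L^2(M_j)$ with $e_j L^2(\wt M)$. So $\theta$ defines a unitary operator from $L^2(M_1)$ onto $L^2(M_2)$, called a \emph{transplantation}. In the same way $\theta$ defines a unitary $B$ from $L^2(\partial M_1)$ onto $L^2(\partial M_2)$. Since $\theta$ and $\theta^*$ preserve smoothness and commute with the Dirichlet-to-Neumann maps of $\wt M$, we have the following.

\begin{Proposition}\label{P-Sunada}
A Sunada pair satisfies \eqref{DN} for some $B$, and hence $T_1 \cong T_2$.
\end{Proposition}

\subsection{Equidistant partitions}
Here we allow $N$ to be any compact Riemannian manifold, possibly disconnected or without boundary. Points of different components are at infinite distance. Consider a partition of $N$ into closed sets, called \emph{leaves}. Write $F_x$ for the leaf containing $x$, and $x \sim y$ if $F_x = F_y$. The partition is \emph{equidistant} if $\partial N$ is a union of leaves and, for every leaf $F$, the function $d(\cdot, F)$ is constant on each leaf. The last condition is equivalent to the following:
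\begin{equation}\label{E}
\text{if } x \sim x' \text{ and } d(x,y) < \infty, \text{ then } d(x', y') \leqslant d(x,y) \text{ for some } y' \sim y.
\end{equation}
We call a manifold \emph{foliated} if it has an equidistant partition with an infinite leaf, and \emph{unfoliated} otherwise.

The orbits of a compact group of isometries form an equidistant partition, and so do the fibers of a Riemannian covering. The collars of $M$ are unions of leaves of every equidistant partition. The same is true of the sets built from them by unions, intersections, complements and metric neighborhoods. When these sets separate points, which is the situation of Theorem \ref{intro-Belishev}, all leaves are points.

\section{Examples}

\subsection{Sunada pairs}
There are many Sunada pairs of non-isometric surfaces. Buser \cite{Buser} constructed flat ones from two subgroups of index $7$ in $GL_3(\mathbb{F}_2)$, and a version with smooth boundary is described in \cite{GHW}. By Proposition \ref{P-Sunada}, the minimal Laplacian does not distinguish them.

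\subsection{Tubes}\label{tubes}
For $b \in \partial M$ let $\gamma_b$ be the unit speed geodesic which leaves $b$ in the inward normal direction, and put $E(t,b) := \gamma_b(t)$.

A surface $M$ is a \emph{cap} of width $a$ if, for some point $p$, the map $\exp_p$ is a diffeomorphism from the closed disc of radius $a$ onto $M$. It is a \emph{band} of width $a$ if
$$E: [0, 2a] \times \partial M \to M$$
is a smooth two-sheeted covering whose deck transformation is $(t,b) \mapsto (2a - t, \sigma b)$, where $\sigma$ is an involution of $\partial M$ without fixed points. A \emph{tube} is a cap or a band. A cap is a disc, and a band is an annulus or a M\"obius band. No rotational symmetry is assumed.

In a tube, $E$ is a diffeomorphism from $[0,a) \times \partial M$ onto the set $\{r < a\}$, which has full measure. The level sets of $r$ form an equidistant partition, so tubes are foliated. Their minimal Laplacians can have many self-equivalences. On a round disc, for example, one can multiply each angular Fourier mode by a different unimodular constant.

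\subsection{Cylinders}
The following observation is familiar for the Steklov spectrum; see \cite{GHW} and the references there.

\begin{Proposition}\label{P-cylinder}
Let $N_1, N_2$ be closed connected Riemannian manifolds and $M_j = N_j \times [0,1]$. Then $T_1 \cong T_2$ if and only if $N_1$ and $N_2$ are isospectral. In every dimension $n \geqslant 4$ there are manifolds with $T_1 \cong T_2$ which do not form a Sunada pair.
\end{Proposition}

\begin{proof}
Let $\mu_k$ be the eigenvalues of $N_j$, and let $T_0$ be $-d^2/dt^2$ on $H^2_0(0,1)$. Expansion in eigenfunctions gives $T_j \cong \bigoplus_k (T_0 + \mu_k I)$. Conversely, $T_j$ determines $\tr e^{-tL_j}$, which is a fixed function of $t$ times $\sum_k e^{-t\mu_k}$.

Doyle and Rossetti \cite{DR} found two isospectral flat three-manifolds, a tetracosm and a didicosm. Their first Betti numbers are $1$ and $0$. Let $N_1, N_2$ be their products with a flat torus of dimension $n - 4$. The members of a Sunada pair have equal Betti numbers, since $\theta$ maps $e_1 H^k(\wt M; \C)$ isomorphically onto $e_2 H^k(\wt M; \C)$. So $M_1, M_2$ do not form a Sunada pair.
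\end{proof}

\section{The main results}

Our first theorem describes all unitary equivalences for an unfoliated manifold of any dimension.

\begin{Theorem}\label{T-rigid}
Let $M_1, M_2$ be manifolds, with $M_1$ unfoliated, and let $U$ be a unitary equivalence between $T_1$ and $T_2$. Then $M_1, M_2$ form a Sunada pair and $U$ is a transplantation.
\end{Theorem}

For surfaces, the first conclusion needs no hypothesis. This answers Question \ref{Q} in dimension two.

\begin{Theorem}\label{T-surfaces}
Let $M_1$ be a surface and $M_2$ a manifold. The following are equivalent:
\begin{enumerate}
\item $T_1 \cong T_2$.
\item There is a unitary $U$ with $UL_1 = L_2U$ which maps the square integrable harmonic functions on $M_1$ onto those on $M_2$.
\item There is a linear bijection $B: C^\infty(\partial M_1) \to C^\infty(\partial M_2)$ satisfying \eqref{DN}.
\item $M_1, M_2$ form a Sunada pair.
\end{enumerate}
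\end{Theorem}

\begin{Corollary}\label{C-finite}
Let $M$ be a surface, or an unfoliated manifold of any dimension. Up to isometry there are only finitely many manifolds $M'$ with $T_{M'} \cong T_M$. If $\pi_1(M)$ is cyclic, then every such $M'$ is isometric to $M$. In particular, this holds for every metric on the disc, the annulus and the M\"obius band.
\end{Corollary}

We prove Theorem \ref{T-rigid} in this section and the other two statements in the next. The first step is to attach a partition to $U$.

\subsection{The partition of a unitary equivalence}
Let $M_1, M_2$ be any manifolds and $U$ a unitary equivalence between $T_1$ and $T_2$. Since $L_j$ is the Friedrichs extension of $T_j$, we have $UL_1 = L_2U$. By Weyl's law $M_1$ and $M_2$ have the same dimension $n$. Put
$$N := M_1 \sqcup M_2, \qquad W(f_1 \oplus f_2) := U^*f_2 \oplus Uf_1.$$
Then $W$ is a self-adjoint unitary on $L^2(N)$ which commutes with $T := T_1 \oplus T_2$ and with $L := L_1 \oplus L_2$.

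We need Tataru's theorem \cite{Tataru} in the following global form; see \cite{KKL, LL}.

\begin{Theorem}[Tataru]\label{Tataru}
Let $u$ be a smooth solution of $\partial_s^2 u = \Delta u$ on $(-t,t) \times M$. If $u = \partial_\nu u = 0$ on $(-t,t) \times \partial M$, then $u(0,x) = 0$ whenever $r(x) < t$. If $u = 0$ on $(-t,t) \times O$ for an open set $O$, then $u(0,x) = 0$ whenever $d(x,O) < t$.
\end{Theorem}

For $f \in L^2(N)$ and $\eta \in C_c^\infty(\R)$ let
$$f_\eta := \int \eta(s) \cos(s\sqrt{L}) f \, ds.$$
This function lies in the domain of every power of $L$, so it is smooth. Note that $(Wf)_\eta = Wf_\eta$.

\begin{Lemma}\label{L-waves}
Let $t > 0$ and let $O \subset N$ be open.
\begin{enumerate}
\item $f$ vanishes on $\{r < t\}$ if and only if $f_\eta \in \D(T)$ for all $\eta \in C_c^\infty(-t,t)$.
\item $f$ vanishes on $\{d(\cdot, O) < t\}$ if and only if $f_\eta$ vanishes on $O$ for all $\eta \in C_c^\infty(-t,t)$.
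\end{enumerate}
\end{Lemma}

\begin{proof}
In both parts, the forward implication is finite speed of propagation. For the converse, take $\eta \in C_c^\infty(-\epsilon, \epsilon)$ and put $u(s, \cdot) := f_{\eta(\cdot - s)}$. This is a smooth solution of the wave equation. For $|s| < t - \epsilon$ it has zero Cauchy data on $\partial N$ in case (1), and it vanishes on $O$ in case (2). By Theorem \ref{Tataru}, $f_\eta = u(0,\cdot)$ vanishes within distance $t - \epsilon$ of $\partial N$, respectively of $O$. Now let $\eta$ run through an approximate identity.
\end{proof}

Let $\mathcal{A}$ be the algebra of real continuous functions on $N$ which, as multiplication operators, commute with $W$. Write $x \sim y$ if $g(x) = g(y)$ for all $g \in \mathcal{A}$. By the Stone--Weierstrass theorem, $\mathcal{A}$ consists of all real continuous functions which are constant on the classes of this relation.

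\begin{Lemma}\label{L-leaves}
The function $r$ belongs to $\mathcal{A}$. The classes of $\sim$ form an equidistant partition of $N$, and each leaf meets both $M_1$ and $M_2$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L-waves}(1), $W$ preserves the space of functions vanishing on $\{r < t\}$. Being self-adjoint, it commutes with the indicator function of this set. Integrating in $t$ shows that $r \in \mathcal{A}$. In particular $\partial N$ is a union of classes.

Let $F$ be a class. Since $\mathcal{A}$ is separable, it contains a function $g \geqslant 0$ with zero set $F$. Put $O_k := \{g < 1/k\}$. The indicator function of $O_k$ commutes with $W$, and $W$ exchanges $L^2(M_1)$ and $L^2(M_2)$. So $O_k$ meets both components, and by compactness so does $F$. By Lemma \ref{L-waves}(2), $W$ commutes with the indicator function of $\{d(\cdot, O_k) < t\}$ for every $t$. Hence it commutes with $d(\cdot, O_k)$. Letting $k \to \infty$ gives $d(\cdot, F) \in \mathcal{A}$, so $d(\cdot, F)$ is constant on every class.
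\end{proof}

\begin{Lemma}\label{L-finite}
If $M_1$ is unfoliated, then all these leaves are finite.
\end{Lemma}

\begin{proof}
The partition restricts to an equidistant partition of $M_1$. So a leaf $F$ has a finite number $m$ of points in $M_1$. For $g \in \mathcal{A}$ we have $\tr(g e^{-tL_1}) = \tr(g e^{-tL_2})$. Multiplying by $(4\pi t)^{n/2}$ and letting $t \to 0$, we obtain
$$\int_{M_1} g = \int_{M_2} g.$$
Take $g = \max(\epsilon - d(\cdot, F), 0)$ and let $\epsilon \to 0$. The left side is asymptotic to $mc\epsilon^{n+1}$, where $c > 0$ depends only on $n$ and on whether $F \subset \partial N$. Any $k$ distinct points of $F \cap M_2$ contribute asymptotically $kc\epsilon^{n+1}$ to the right side. Hence $k \leqslant m$.
\end{proof}

\subsection{The geometry of the leaves}
The results of this subsection do not involve operators. For $b$ in the boundary, let $\tau(b)$ be the largest $t$ with $r(\gamma_b(t)) = t$. We use the standard facts about this \emph{cut time} \cite{KKL}. It is bounded below by a positive constant. Every shortest path from the boundary to a point is a segment $\gamma_b|_{[0,t]}$ with $t \leqslant \tau(b)$. For $t < \tau(b)$, the point $\gamma_b(t)$ is not focal along $\gamma_b$, and $b$ is its only nearest boundary point. For $t = \tau(b)$, it is focal or it has a second nearest boundary point.

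\begin{Lemma}\label{L-boundary}
Let $N$ be a manifold, or a disjoint union of two, with an equidistant partition.
\begin{enumerate}
\item The function $\tau$ is constant on the leaves in $\partial N$, and
$$F_{\gamma_b(t)} = \{\gamma_{b'}(t) : b' \in F_b\}, \qquad 0 \leqslant t \leqslant \tau(b).$$
\item The leaves in $\partial N$ form an equidistant partition of $\partial N$ for its intrinsic distance $d_\partial$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $\partial N$ is a union of leaves, $r$ is constant on leaves. Let $x = \gamma_b(t)$ with $t \leqslant \tau(b)$. If $b' \sim b$, then \eqref{E} gives $x' \sim x$ with $d(b', x') \leqslant t$. If instead $x' \sim x$ is given, then \eqref{E} gives $b' \sim b$ with the same inequality. In either case $r(x') = t$, so $x' = \gamma_{b'}(t)$ and $\tau(b') \geqslant t$.

(2) Let $b \sim b'$ and $d_\partial(b, y) = \ell < \infty$. Divide a shortest boundary path from $b$ to $y$ into $m$ equal steps. Applying \eqref{E} $m$ times, we get a chain of boundary points from $b'$ to a point of $F_y$ whose steps have $d$-length at most $\ell/m$. For nearby boundary points, $d_\partial/d$ tends uniformly to $1$. Letting $m \to \infty$ gives $d_\partial(b', F_y) \leqslant \ell$.
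\end{proof}

A map $\phi$ from an open subset of $N$ into $N$ is \emph{admissible} if it is a local isometry and $\phi(x) \sim x$ for all $x$. Recall that two local isometries on a connected set coincide if they agree on a non-empty open subset.

\begin{Proposition}\label{P-germs}
Let $N$ be as in Lemma \ref{L-boundary}, or a closed Riemannian manifold of dimension $n \geqslant 1$, possibly disconnected. Suppose that $N$ has an equidistant partition with finite leaves. Then each $p \in N$ has a connected open neighborhood $O$, and distinct admissible maps $\phi_1, \dots, \phi_k$ on $O$, such that
\begin{equation}\label{sheets}
F_x = \{\phi_1(x), \dots, \phi_k(x)\}, \qquad x \in O.
\end{equation}
Every admissible germ at a point of $O$ is the germ of exactly one $\phi_i$. Consequently, admissible germs can be continued along all paths.
\end{Proposition}

\begin{proof}
The second assertion follows from the first. If $\phi$ is admissible on a connected open subset of $O$, then the closed sets $\{\phi = \phi_i\}$ cover this subset. One of them has an interior point, so $\phi = \phi_i$ there.

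For the first assertion it is enough to find local diffeomorphisms $\phi_i$ on $O$, one of them the identity, which satisfy \eqref{sheets} and take pairwise distinct values on a dense set. Indeed, for $y, y'$ near a point of this dense set,
$$d(\phi_i y, \phi_i y') = d(\phi_i y, F_{y'}) = d(y, F_{y'}) = d(y, y').$$
So $\phi_i$ preserves the metric tensor on a dense set, hence on $O$. We construct such maps by induction on $n$.

Suppose first that $p \in \partial N$. By Lemma \ref{L-boundary}(2) and the inductive hypothesis, there are maps $\phi_i^0$ on a connected neighborhood of $p$ in $\partial N$ with the stated properties. They include the identity, and any two of them agree only on a closed nowhere dense set. By Lemma \ref{L-boundary}(1) we can take $\phi_i(\gamma_b(t)) := \gamma_{\phi_i^0(b)}(t)$ for small $t$.

Now let $p$ be an interior point and $F = F_p$. Choose $\rho > 0$ so that the balls of radius $2\rho$ about the points of $F$ are disjoint normal balls. Let $S$ be the disjoint union of the unit spheres $S_q \subset T_qN$, $q \in F$. For $v \in S_q$ put $c_v(t) := \exp_q(tv)$. For $0 < t < \rho$, the points $c_v(t)$, $v \in S$, are exactly the points at distance $t$ from $F$. So they form a union of leaves.

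We claim that the relation $c_v(t) \sim c_w(t)$ does not depend on $t \in (0,\rho)$. Suppose it holds for $t$, let $w \in S_q$, and let $t' \in (0, \rho)$. By \eqref{E} there is a point $y \sim c_v(t')$ with $d(y, c_w(t)) \leqslant |t - t'|$. Then $d(y,q) < 2\rho$, so $d(y,q) = d(y,F) = t'$. Thus equality holds in the triangle inequality for $q$, $y$ and $c_w(t)$, which forces $y = c_w(t')$. This proves the claim. We write $v \approx w$ for the resulting relation on $S$. Its classes are finite. By \eqref{E}, applied to $p \sim q$, every vector of $S_p$ is equivalent to a vector of each $S_q$.

Next let $v \approx w$, and let $v'$ lie in the same sphere as $v$. For each small $t$, \eqref{E} gives $w' \approx v'$, necessarily in the same sphere as $w$, with
$$d(c_w(t), c_{w'}(t)) \leqslant d(c_v(t), c_{v'}(t)).$$
One vector $w'$ serves for a sequence $t \to 0$. Dividing by $t$, we get
\begin{equation}\label{chord}
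|w - w'| \leqslant |v - v'|.
\end{equation}

We now show that for $v \in S_p$ and $w \in S_q$ with $v \approx w$ there is a linear isometry $A: T_pN \to T_qN$ with $Av = w$ and
\begin{equation}\label{A-adm}
Au \approx u, \qquad u \in S_p.
\end{equation}
If $n = 1$, we must check that $-v \approx -w$. By the previous paragraph, $-v$ is equivalent to one of $\pm w$, and $-w$ is equivalent to one of $\pm v$. So either $-v \approx -w$, or $-v \approx w \approx v \approx -w$, which gives the same conclusion. If $n \geqslant 2$, then \eqref{chord} shows that $\approx$ is an equidistant partition of the union of round spheres $S$. By induction there is an admissible germ taking $v$ to $w$. It is the germ of a linear isometry $A$. Its continuation along any path in the connected sphere $S_p$ is admissible and agrees with $A$. This gives \eqref{A-adm}.

There are only finitely many linear isometries $A: T_pN \to T_qN$, $q \in F$, satisfying \eqref{A-adm}, because each vector of a basis has finitely many possible images. The corresponding maps $\exp_q \circ A \circ \exp_p^{-1}$, on the ball of radius $\rho$ about $p$, satisfy \eqref{sheets}. They include the identity, and they take distinct values outside the image of finitely many proper subspaces.
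\end{proof}

\begin{Proposition}\label{P-cover}
Suppose that $N = M_1 \sqcup M_2$ has an equidistant partition whose leaves are finite and meet both components. Then there are a manifold $\wt M$, a finite group $G$ of its isometries, and subgroups $H_1, H_2$ acting freely, with Riemannian coverings $p_j: \wt M \to \wt M/H_j = M_j$ such that
\begin{equation}\label{orbits}
p_i(x) \sim p_j(y) \iff y \in Gx, \qquad i, j \in \{1,2\}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\pi_0: \wh M \to M_1$ be the universal covering. Let $\Pi$ be the set of local isometries $\pi: \wh M \to N$ with $\pi(x) \sim \pi_0(x)$ for all $x$. By Proposition \ref{P-germs} and the monodromy theorem, $\Pi$ is finite and
$$F_{\pi_0(x)} = \{\pi(x) : \pi \in \Pi\}.$$
Since $\wh M$ is complete, each $\pi \in \Pi$ is a universal covering of $M_1$ or of $M_2$, and both cases occur.

Let $\wh G$ be the group of isometries $g$ of $\wh M$ with $\pi_0 \circ g \in \Pi$. It permutes $\Pi$ by composition, and the stabilizer of $\pi$ is the full deck group of $\pi$. If $\pi_0(x) \sim \pi_0(y)$, choose $\pi \in \Pi$ with $\pi(x) = \pi_0(y)$. By uniqueness of the universal covering, $\pi = \pi_0 \circ g$ for an isometry $g$ with $gx = y$. So the orbits of $\wh G$ are exactly the preimages of the leaves.

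Let $K$ be the kernel of the action of $\wh G$ on $\Pi$. It is a normal subgroup of finite index, contained in all the deck groups. Put $\wt M := \wh M/K$ and $G := \wh G/K$. Let $H_1$ be the image in $G$ of the deck group of $\pi_0$, and let $H_2$ be the image of the deck group of some $\pi \in \Pi$ with values in $M_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-rigid}]
By Lemmas \ref{L-leaves} and \ref{L-finite}, Proposition \ref{P-cover} applies to the partition defined by $U$. Identify $L^2(M_j)$ with $e_j L^2(\wt M)$, and extend $U$ by zero to an operator $\wt U$ on $L^2(\wt M)$. Then
$$\wt U^* \wt U = e_1, \qquad \wt U \wt U^* = e_2,$$
and $\wt U$ commutes with the Dirichlet Laplacian $\wt L$ of $\wt M$. By \eqref{orbits}, a real $G$-invariant continuous function on $\wt M$ descends to $M_1$ and to $M_2$, and the two together give an element of $\mathcal{A}$. So $\wt U$ commutes with all $G$-invariant continuous functions.

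Choose a small open ball $O$ in the interior of $\wt M$ whose translates under $G$ are disjoint. Then $L^2(GO) = L^2(O; \C^G)$ reduces $\wt U$, and on this space $\wt U$ commutes with all scalar functions on $O$. Hence it acts there as multiplication by a matrix function $m$. If $f \in C_c^\infty(O; \C^G)$, then $mf = \wt U f$ lies in the domain of every power of $\wt L$, and $\Delta(mf) = m\Delta f$. The first fact shows that $m$ is smooth, and the second that $\nabla m = 0$. So $m$ is constant. Its row corresponding to the identity of $G$ gives an element $\theta \in \C[G]$ with
$$\wt U f = \theta f \ \text{ on } O, \qquad f \in L^2(\wt M).$$

If $f$ is an eigenfunction of $\wt L$, then $\wt Uf - \theta f$ lies in the same eigenspace and vanishes on $O$. By elliptic unique continuation it vanishes everywhere. Therefore $\wt U = \theta$. The algebra $\C[G]$ acts faithfully on $L^2(GO)$, so $\theta$ satisfies \eqref{theta}. Thus $M_1, M_2$ form a Sunada pair and $U$ is a transplantation.
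\end{proof}

\section{Surfaces}

It remains to identify the foliated surfaces and to treat them by a different method. The method of the last section cannot work for them since, as we saw in Section \ref{tubes}, a unitary equivalence need not be a transplantation.

\subsection{Foliated surfaces}

\begin{Proposition}\label{P-tube}
Every foliated surface is a tube.
\end{Proposition}

\begin{proof}
Take an equidistant partition of $M$ with an infinite leaf. By Lemma \ref{L-boundary}(1), some leaf $F \subset \partial M$ is infinite. Let $\Sigma$ be a boundary circle which contains infinitely many points of $F$.

We claim that $\Sigma \subset F$. If not, take $y \in \Sigma \setminus F$ and put $\delta := d_\partial(y, F) > 0$. Choose three points of $F$ in an arc of $\Sigma$ of length less than $\delta$, and let $b$ be the middle one. By Lemma \ref{L-boundary}(2) there is a point $y' \sim y$ with
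$$d_\partial(b, y') = d_\partial(y', F) = \delta.$$
But the shortest arc from $b$ to $y'$ passes through one of the other two points. This contradiction proves the claim. By Lemma \ref{L-boundary}(1), $\tau$ has a constant value $a$ on $\Sigma$.

Embed $M$ in a closed Riemannian surface, so that $\gamma_b(t)$ is defined for all $t$. The derivative of $\gamma_b(t)$ with respect to arc length in $b \in \Sigma$ is a normal Jacobi field. Write it as $h(t,b)$ times a parallel unit field, with $h(0,b) = 1$. The function $h(\cdot, b)$ has only simple zeros and is positive on $[0,a)$. Put
$$Z := \{b \in \Sigma : h(a,b) \neq 0\}.$$

Suppose that $Z$ is empty. Then $\gamma_b(a)$ is a single point $p$. The map $b \mapsto -\dot\gamma_b(a)$ from $\Sigma$ to the unit circle of $T_pM$ is injective, and it is an immersion because $\partial_t h(a,b) \neq 0$. So it is a diffeomorphism. It follows that $\exp_p$ is an injective local diffeomorphism from the closed disc of radius $a$ into $M$, taking boundary to boundary. Its image is open and closed, so $M$ is a cap.

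Now suppose that $b \in Z$. The point $x = \gamma_b(a)$ is not focal along $\gamma_b$, so it has another nearest boundary point $\sigma b \neq b$. As $b'$ varies near $b$, the points $\gamma_{b'}(a)$ trace a regular curve on which $r = a$. Both $\gamma_b$ and $\gamma_{\sigma b}$ are shortest paths from $\partial M$ to this curve, so both meet it orthogonally at $x$. Being distinct, they arrive from opposite sides. Hence
\begin{equation}\label{flip}
\gamma_b(2a - t) = \gamma_{\sigma b}(t), \qquad 0 \leqslant t \leqslant 2a.
\end{equation}
In particular $\sigma b = \gamma_b(2a)$ depends smoothly on $b \in Z$. Differentiate \eqref{flip} in $b$. At $t = a$ the left side has non-zero derivative, so $\sigma$ is an immersion. Since $\tau(\sigma b) \geqslant a$, the right side then has non-zero derivative for $0 \leqslant t < a$. Therefore $h(\cdot, b) > 0$ on $[0, 2a]$.

If $b$ lies in the closure of $Z$, then $h(\cdot, b) \geqslant 0$ on $[0,2a]$ by continuity. As its zeros are simple, it cannot vanish at $a$. So $Z$ is closed as well as open, and $Z = \Sigma$. Thus $E: [0,2a] \times \Sigma \to M$ is a local diffeomorphism taking boundary to boundary, and hence a covering. By \eqref{flip}, the preimage of $b \in \Sigma$ consists of $(0,b)$ together with, if $\sigma b \in \Sigma$, the point $(2a, \sigma b)$. So either $\sigma\Sigma$ is a second boundary circle and this covering has one sheet, or $\sigma\Sigma = \Sigma$ and it has two. In both cases $M$ is a band.
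\end{proof}

\subsection{Recovering a tube}
We will separate the normal variable and then use the following lemma.

\begin{Lemma}\label{L-circles}
For $j = 1,2$ let $\Sigma_j$ be a finite union of circles with length element $ds$, and let
$$A_j(t) = -\partial_s \, h_j(t, \cdot)^{-2} \, \partial_s + q_j(t, \cdot), \qquad t \in \mathcal{I},$$
be a family of self-adjoint operators in $L^2(\Sigma_j)$ with smooth real coefficients and $h_j > 0$. Suppose that $h_j(t_0, \cdot) = 1$ for some $t_0 \in \mathcal{I}$, and that a unitary $B$ satisfies $BA_1(t) = A_2(t)B$ for all $t$. Then for every unit speed curve $c_1: \R \to \Sigma_1$ there is a unit speed curve $c_2: \R \to \Sigma_2$ with
\begin{equation}\label{profiles}
h_1(t, c_1(s)) = h_2(t, c_2(s)), \qquad t \in \mathcal{I}, \quad s \in \R.
\end{equation}
\end{Lemma}

\begin{proof}
We use standard facts about classical pseudodifferential operators \cite{Taylor}. Identify the unit cosphere bundle of $\Sigma_j$ with the compact set of smooth unit speed curves $c: \R \to \Sigma_j$. For a large constant $C$, the operator $Q_j := (A_j(t_0) + CI)^{1/2}$ has order one and principal symbol $|\xi|$. By Egorov's theorem,
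$$R_j(t,s) := e^{isQ_j} A_j(t) Q_j^{-2} e^{-isQ_j}$$
has order zero, and its principal symbol at $c$ is $h_j(t, c(s))^{-2}$. Moreover $BR_1(t,s) = R_2(t,s)B$.

Take finitely many pairs $(t_k, s_k)$ and put $y_k := h_1(t_k, c_1(s_k))^{-2}$. The two operators
$$\sum_k (R_j(t_k,s_k) - y_kI)^* (R_j(t_k,s_k) - y_kI), \qquad j = 1, 2,$$
are unitarily equivalent. An operator of order zero is Fredholm on $L^2$ exactly when its principal symbol has no zeros. The symbol of the first operator vanishes at $c_1$, so the symbol of the second vanishes at some $c_2$. Thus any finite number of the equations \eqref{profiles} can be satisfied. By compactness they can all be satisfied at once.
\end{proof}

\begin{Theorem}\label{T-tubes}
If $M_1, M_2$ are tubes and $T_1 \cong T_2$, then $M_1$ and $M_2$ are isometric.
\end{Theorem}

\begin{proof}
Let $U$ be a unitary equivalence. By Lemma \ref{L-leaves} it intertwines the operators of multiplication by $r$. So the two tubes have the same width $a$.

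Choose any smooth length element $ds$ on each $\partial M_j$. In the coordinates given by $E$, the metric of $M_j$ is $dt^2 + h_j(t,s)^2 ds^2$. Multiplication by $h_j^{1/2}$ identifies $L^2(M_j)$ with $L^2((0,a); L^2(\partial M_j, ds))$ and turns $-\Delta$ into
$$-\partial_t^2 + A_j(t),$$
with $A_j(t)$ of the form in Lemma \ref{L-circles}. These operators are defined for $0 \leqslant t < a$ on a cap, and for $0 \leqslant t \leqslant 2a$ on a band.

Since $U$ intertwines multiplication by $t$, it acts by $(Uv)(t) = B(t)v(t)$ for a measurable family of unitaries $B(t)$. Let $\varphi \in C^\infty(\partial M_1)$ and $f \in C_c^\infty(0,a)$, and put $\beta(t) := B(t)\varphi$. The function $U(f\varphi) = f\beta$ lies in the domain of every power of $L_2$. So $\beta$ is smooth on $(0,a) \times \partial M_2$. The relation $L_2U(f\varphi) = UL_1(f\varphi)$ reads
$$-2f' \partial_t\beta + f\,(-\partial_t^2\beta + A_2(t)\beta) = f B(t) A_1(t)\varphi.$$
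On a given compact subinterval, take first $f = 1$ and then $f = t$. Comparing the two equations gives $\partial_t \beta = 0$. Hence $B(t)$ is almost everywhere equal to a fixed unitary $B$. The same equation now gives $A_2(t)B\varphi = BA_1(t)\varphi$ for almost every $t$, and then for all $t \in [0,a)$ by continuity. Smooth functions form a core for $A_1(t)$, so
\begin{equation}\label{BA}
BA_1(t) = A_2(t)B, \qquad 0 \leqslant t < a.
\end{equation}

First choose the length elements so that $h_j(0,\cdot) = 1$, and apply Lemma \ref{L-circles} with $t_0 = 0$. As $t \to a$, the function $h_j(t,s)$ tends to zero on a cap and to a positive limit on a band. So \eqref{profiles} shows that the tubes are both caps or both bands. Suppose they are caps. Weyl's law for $A_j(0)$ shows that the two boundary circles have the same length. So
$$E(t, c_1(s)) \mapsto E(t, c_2(s))$$
is well defined, and by \eqref{profiles} it is an isometry between the complements of the centers. It extends to an isometry of $M_1$ onto $M_2$.

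Now suppose that both tubes are bands. This time choose the length elements so that $h_j(a, \cdot) = 1$. The deck transformation of $E$ preserves the metric. Hence the involution $\sigma_j$ preserves $ds$, and $h_j(2a - t, \sigma_j b) = h_j(t,b)$. With $J_j\varphi := \varphi \circ \sigma_j$ we therefore have
\begin{equation}\label{JAJ}
A_j(2a - t) = J_j A_j(t) J_j.
\end{equation}

We claim that $BJ_1 = J_2B$. Let $\varphi$ be smooth with $J_1\varphi = \varphi$, and let $f \in C_c^\infty(0,2a)$ be even about $a$ with $f(a) = 1$. Then $h_1^{-1/2} f\varphi$ descends to a smooth function on $M_1$ which vanishes near the boundary. Its image under $U$ is smooth, and equals $h_2^{-1/2} f B\varphi$ for $t < a$. Since $E(a,b) = E(a, \sigma_2 b)$, continuity gives $J_2B\varphi = B\varphi$. The same argument applies to $U^*$. So $B$ maps the fixed space of the self-adjoint involution $J_1$ onto that of $J_2$, which proves the claim.

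By \eqref{JAJ} and continuity, \eqref{BA} now holds for $0 \leqslant t \leqslant 2a$. Lemma \ref{L-circles}, with $t_0 = a$, gives curves $c_1, c_2$ satisfying \eqref{profiles} on this whole interval.

By Weyl's law for $A_j(a)$, the two boundaries have the same total length for $ds$, say $2\ell$. If $M_j$ is an annulus, its boundary consists of two circles of length $\ell$. The eigenvalues of $A_j(a)$ are then bounded perturbations of the numbers $(2\pi k/\ell)^2$, $k \in \mathbb{Z}$, each taken twice. If $M_j$ is a M\"obius band, its boundary is one circle of length $2\ell$, on which $\sigma_j$ is the rotation by $\ell$. The eigenvalues are then bounded perturbations of $(\pi k/\ell)^2$, $k \in \mathbb{Z}$. These two spectra differ, so $M_1$ and $M_2$ have the same topological type.

Finally, the maps $(t,s) \mapsto E(t, c_j(s))$ from $[0,2a] \times \R$ onto $M_j$ are universal coverings. By \eqref{profiles} they induce the same metric. They also have the same deck group, generated by $(t,s) \mapsto (t, s + \ell)$ for annuli and by $(t,s) \mapsto (2a - t, s + \ell)$ for M\"obius bands. So $M_1$ and $M_2$ are isometric.
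\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Theorem \ref{T-surfaces}]
The square integrable harmonic functions form the space $\Ker T_j^*$. Since $T_j$ is closed and bounded below by a positive constant,
$$\D(T_j) = L_j^{-1}\big((\Ker T_j^*)^\perp\big).$$
This gives $(1) \Leftrightarrow (2)$. Propositions \ref{P-Sunada} and \ref{P-kernel} give $(4) \Rightarrow (3) \Rightarrow (1)$.

Assume (1). By Weyl's law $M_2$ is a surface. If one of the two surfaces is unfoliated, then (4) follows from Theorem \ref{T-rigid}. Otherwise both are tubes by Proposition \ref{P-tube}, and they are isometric by Theorem \ref{T-tubes}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-finite}]
If $T_{M'} \cong T_M$, then $M = \wt M/H_1$ and $M' = \wt M/H_2$ form a Sunada pair, by Theorem \ref{T-rigid} or Theorem \ref{T-surfaces}. In particular $|H_1| = |H_2|$.

Suppose that $\pi_1(M)$ is cyclic. Then so is its quotient $H_1$. A generator of $H_1$ has a fixed point on $G/H_1$. The two permutation characters agree, so it also has a fixed point on $G/H_2$. Thus a conjugate of $H_1$ is contained in $H_2$, and hence equals $H_2$. So $M'$ is isometric to $M$.

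A foliated surface is a tube and has cyclic fundamental group. For the finiteness statement we may therefore assume that $M$ is unfoliated. Let $\mathcal{G}$ be the isometry group of the universal cover $\wh M$, and let $D \subset \mathcal{G}$ be the deck group. The orbits of $\mathcal{G}$ are closed, and their images form an equidistant partition of $M$. So each orbit is a finite union of orbits of $D$. The stabilizer of an interior point then has finite orbits on the tangent space, and so it is finite. Hence $D$ has finite index in $\mathcal{G}$, and $\mathcal{G}$ is finitely generated.

Now $M' = \wh M/D'$ for a subgroup $D' \subset \mathcal{G}$. The groups $D$ and $D'$ contain the deck group of $\wh M \to \wt M$ with the same index $|H_1| = |H_2|$. So $D'$ has the same index in $\mathcal{G}$ as $D$. A finitely generated group has only finitely many subgroups of a given finite index.
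\end{proof}

\end{document}
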